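\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\List}{\operatorname{List}}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Optimal Learning of Hidden Graphs\\ With Near-Constant Tests-per-Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a hidden graph or uniform hypergraph from nonadaptive edge-detecting tests, when $K=\Theta(N^\theta)$ of the $N$ potential edges are present. Using random hyperplanes over a finite field, we build designs that put almost all potential edges in nearly the same number of tests. We prove that the optimal number of tests for an Erd\H{o}s--R\'enyi graph or hypergraph is asymptotically $\max\{K\log_2(N/K),\,K\log_2K/\ln2\}$ for every $\theta\in(0,1)$, and we attain it with polynomial-time decoding. This equals the threshold of unrestricted group testing, and saves between $23\%$ and $47\%$ of the tests in the best earlier guarantee for random graphs. The upper bound holds for every graph of maximum degree $o(\sqrt K)$. We also determine the optimal number of nonadaptive tests for a hidden matching, perfect matching and Hamiltonian cycle on $n$ vertices. These are asymptotically $n\log_2n$ times $1/(2\ln2)$, $1/2$ and $1$ respectively.
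\end{abstract}

\section{Introduction and definitions}

In the hidden graph problem, we know the vertices of a graph but not its edges. We may choose a set of vertices and test it. The test is positive if some edge lies entirely inside the set, and is negative otherwise. The aim is to find all the edges using as few of these `edge-detecting' tests as possible.

The problem arises in genome sequencing, where the tests are multiplex PCR experiments and the hidden graph is a Hamiltonian cycle \cite{GK} or a matching \cite{ABKRS}. It also models the search for chemicals that react with one another. The version for hypergraphs \cite{torney,AC06} is known as group testing for complexes. In each case we are doing group testing on the potential edges, under the severe restriction that a pool must consist of \emph{all} the potential edges inside some set of vertices.

For unrestricted group testing, Johnson, Aldridge and Scarlett \cite{JAS} showed that tests are saved by giving every item nearly the same number of them. This idea led to the optimal constant for that problem \cite{CGHL1,CGHL2}. For nonadaptive edge-detecting tests the optimal constant has remained unknown, both for matchings \cite{ABKRS} and for random graphs \cite{LFS}. One obstacle is that we choose the tests of a vertex, not those of an edge. If each vertex receives a fixed number of random tests, then the number shared by a pair still fluctuates like a Poisson variable.

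In this paper, we carry the idea of \cite{JAS} over to edge-detecting tests, and use it to find the optimal constants.

Our notation is as follows. Fix $r\ge2$, where $r=2$ is the case of graphs, and let $V=[n]=\{1,\dots,n\}$. An \emph{item} is an $r$-element subset of $V$, so there are $N=\binom nr$ items. The hidden hypergraph is a set $H$ of items, called \emph{edges}. Its size is governed by a known parameter $K=\Theta(N^\theta)$, with $\theta\in(0,1)$ fixed. Limits are taken as $n\to\infty$, and `with high probability' means with probability tending to $1$.

\begin{definition}
A \emph{test} is a set $Q\subseteq V$. It \emph{contains} the item $e$ if $e\subseteq Q$, and it is \emph{positive} if it contains an edge. A \emph{nonadaptive scheme} consists of $T$ tests, possibly random but chosen independently of $H$, and a decoder that estimates $H$ from the tests and their outcomes. It \emph{succeeds} if the estimate equals $H$. It \emph{learns} a class of hypergraphs if its success probability tends to $1$ uniformly over the class.
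\end{definition}

\begin{definition}
In the \emph{Erd\H{o}s--R\'enyi model}, each item is independently an edge with probability $p=K/N$.
\end{definition}

Our schemes do not need $H$ to be random. They only need its edges to be spread out.

\begin{definition}
Let $\xi=\xi(n)\to0$. The class $\cH(K,\xi)$ consists of the hypergraphs with at most $K$ edges in which, for each $1\le j<r$, every set of $j$ vertices lies in at most $\xi K^{1-j/r}$ edges. Since increasing $\xi$ enlarges the class, we assume throughout that $\xi\ge1/\ln n$.
\end{definition}

For graphs, this asks for maximum degree $o(\sqrt K)$. All our designs are assembled from the following unit.

\begin{definition}\label{def:block}
Let $U\subseteq V$ and let $q$ be prime. To form a \emph{$(U,q)$-block}, give each $v\in U$ an independent, uniformly random affine function $g_v:\FF_q^r\to\FF_q$. The block consists of the $q^r$ tests
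\[ Q_x=\{v\in U: g_v(x)=0\},\qquad x\in\FF_q^r. \]
If $e\subseteq U$ is an item and the linear parts of $(g_v)_{v\in e}$ are linearly independent, then exactly one test of the block contains $e$, and we call it $Q(e)$. Otherwise $Q(e)$ is undefined.
\end{definition}

Thus a vertex typically joins the tests on a hyperplane, and an item joins the single test at which its $r$ hyperplanes meet. Taking $L$ independent blocks gives a typical item close to $L$ tests.

We prove the following results.
\begin{itemize}
\item The class $\cH(K,\xi)$ can be learned nonadaptively, in polynomial time, with asymptotically as few tests as unrestricted group testing requires. (Theorem~\ref{thm:main})
\item No nonadaptive scheme does better for Erd\H{o}s--R\'enyi hypergraphs or for matchings, so we obtain the exact threshold for both. (Theorem~\ref{thm:sharp})
\item Perfect matchings, Hamiltonian cycles and regular graphs of fixed degree can be learned nonadaptively at the counting bound. (Theorem~\ref{thm:regular})
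\item Two rounds of tests attain the counting bound for all of $\cH(K,\xi)$. (Theorem~\ref{thm:two})
\end{itemize}

Section~\ref{sec:results} states these theorems and compares them with earlier work. Section~\ref{sec:design} describes the design and the decoder. Section~\ref{sec:proofs} contains the proofs, apart from three technical lemmas that are proved in the appendices.

\section{Further definitions and main results}\label{sec:results}

\subsection{The rate of graph learning}

A deterministic scheme with $T$ tests, even an adaptive one, has at most $2^T$ possible outputs. Hence, if $H$ is uniform on a class $\mathcal F$, every scheme satisfies
\begin{equation}\label{eq:count}
\pr(\mathrm{suc})\le 2^T/|\mathcal F|.
\end{equation}
In the Erd\H{o}s--R\'enyi model, a hypergraph with $k$ edges has probability at most $p^k$, so the same argument gives
\begin{equation}\label{eq:countER}
\pr(\mathrm{suc})\le\pr\big(|H|<(1-\epsilon/2)K\big)+2^Tp^{(1-\epsilon/2)K}.
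\end{equation}
This tends to $0$ if $T\le(1-\epsilon)K\log_2(N/K)$. We call \eqref{eq:count} and \eqref{eq:countER} the \emph{counting bound}.

\begin{definition}
The \emph{rate} of a scheme with $T$ tests is $K\log_2(N/K)/T$. The \emph{maximum achievable rate} is the supremum of the limiting rates of nonadaptive schemes whose success probability tends to $1$.
\end{definition}

To our knowledge, the best rates previously proved for random graphs come from \emph{Bernoulli designs}, where every vertex joins every test independently with the same probability.

\begin{theorem}[Li, Fresacher and Scarlett \cite{LFS}]\label{thm:LFS}
For Erd\H{o}s--R\'enyi graphs, Bernoulli designs achieve every rate below
\[ \frac1{\ee\ln2}\min\Big\{1,\frac{1-\theta}\theta\Big\}\approx0.531\min\Big\{1,\frac{1-\theta}\theta\Big\}. \]
For $\theta>1/2$, no decoder achieves a higher rate with a Bernoulli design.
\end{theorem}

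\subsection{Main results}

Throughout, $\epsilon\in(0,1)$ is an arbitrary constant, and
\[ T^*=\max\Big\{K\log_2\frac NK,\ \frac1{\ln2}K\log_2K\Big\}. \]
This is the threshold for nonadaptive group testing when arbitrary pools of items are allowed \cite{CGHL2}. Our central result is that edge-detecting tests attain it.

\begin{theorem}\label{thm:main}
For all $r\ge2$, $\theta\in(0,1)$ and $\xi\to0$, there is a nonadaptive scheme that learns $\cH(K,\xi)$ with at most $(1+\epsilon)T^*$ tests. The tests can be generated and decoded in time polynomial in $n$.
\end{theorem}

Some condition on degrees is necessary. Graphs with $\Delta$ edges require $\Omega(\min\{\Delta^2\log n,n^2\})$ nonadaptive tests in the worst case \cite{AB,LFS}. So $O(K\log n)$ tests cannot suffice once degrees of larger order than $\sqrt K$ are allowed.

Our second result shows that $T^*$ is the exact threshold in two standard settings.

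\begin{theorem}\label{thm:sharp}\mbox{}
\begin{enumerate}
\item[(a)] In the Erd\H{o}s--R\'enyi model, for all $r\ge2$ and $\theta\in(0,1)$, a polynomial-time nonadaptive scheme with at most $(1+\epsilon)T^*$ tests succeeds with high probability. Every nonadaptive scheme with at most $(1-\epsilon)T^*$ tests fails with high probability. The maximum achievable rate is therefore
\[ \min\Big\{1,\ \ln2\,\frac{1-\theta}\theta\Big\}. \]
\item[(b)] Let $T^{\mathrm{match}}=n\log_2n/(2\ln2)$. A polynomial-time nonadaptive scheme learns the class of all matchings on $n$ vertices with at most $(1+\epsilon)T^{\mathrm{match}}$ tests. There is a distribution on matchings under which every nonadaptive scheme with at most $(1-\epsilon)T^{\mathrm{match}}$ tests fails with high probability.
\end{enumerate}
\end{theorem}

The second term of $T^*$ comes from \emph{masked} edges, all of whose tests contain another edge. This explains the gain over Theorem~\ref{thm:LFS}. Suppose that half of the tests are positive. An edge with exactly $L$ tests is masked with probability about $2^{-L}$, while an edge with a Poisson number of tests of mean $L$ is masked with the much larger probability $\ee^{-L/2}$. This is the effect identified in \cite{JAS}.

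When the degrees are known, a masked edge reveals itself by leaving two vertices short of a neighbour. In the next result, this removes the second term.

\begin{theorem}\label{thm:regular}
Fix $d\ge1$, and let $dn$ be even. A polynomial-time nonadaptive scheme learns the class of $d$-regular graphs on $n$ vertices with at most $(1+\epsilon)\frac d2n\log_2n$ tests.
\end{theorem}

There are $n^{(1+o(1))dn/2}$ such graphs \cite{BC}. There are $(n-1)!!$ perfect matchings and $(n-1)!/2$ Hamiltonian cycles. By \eqref{eq:count}, the constant $d/2$ is thus optimal for each of these classes, even among adaptive schemes.

Finally, a short second round removes the masking term in general.

\begin{theorem}\label{thm:two}
For all $r\ge2$, $\theta\in(0,1)$ and $\xi\to0$, the class $\cH(K,\xi)$ can be learned in polynomial time with at most $(1+\epsilon)K\log_2(N/K)$ tests in two rounds, where the second round may depend on the outcomes of the first.
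\end{theorem}

Table~\ref{tab} compares our constants with earlier ones.

\begin{table}[t]
\centering
\caption{Leading constants in the number of tests. Every entry in the last column is optimal.}\label{tab}
\begin{tabular}{lcccc}
\hline
Hidden graph & Rounds & Unit & Earlier bound & This paper\\ \hline
Erd\H{o}s--R\'enyi, $\theta\le0.409$ & 1 & $K\log_2(N/K)$ & $1.884$ \cite{LFS} & $1$\\
Erd\H{o}s--R\'enyi, $\theta\ge1/2$ & 1 & $K\log_2K$ & $1.884$ \cite{LFS} & $1.443$\\
Matching & 1 & $n\log_2n$ & $1.443$ \cite{ABKRS} & $0.721$\\
Matching & 2 & $n\log_2n$ & $0.721$ \cite{ABKRS} & $0.5$\\
Perfect matching & 1 & $n\log_2n$ & $1.443$ \cite{ABKRS} & $0.5$\\
Hamiltonian cycle & 1 & $n\log_2n$ & $1$, but adaptively \cite{CCFS} & $1$\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

The closest earlier design is due to Alon, Beigel, Kasif, Rudich and Sudakov \cite{ABKRS}. They learn a matching by testing the lines of randomly permuted projective planes, so the use of finite geometry to cover each pair once per block is theirs, and it predates \cite{JAS}. They decode by discarding the pairs in negative tests, a rule known in group testing as COMP \cite{chan}. Definition~\ref{def:block} is a dual version of their construction that works for every $r$ and $\theta$. Linear algebra has been used in a similar way for covering arrays \cite{SMC}.

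Li, Fresacher and Scarlett \cite{LFS} proved Theorem~\ref{thm:LFS} using the DD algorithm of \cite{ABJ}. They also showed that $O(K\log n)$ tests suffice when the maximum degree is $o(\sqrt K)$. Austhof, Reyzin and Tani \cite{ART} extended the analysis of Bernoulli designs to random hypergraphs. More recent papers \cite{TS,PT,Ta} reduce the decoding time by splitting methods, in the last case with an affine construction. To our knowledge, none of these works finds the optimal constant.

With full adaptivity, the counting bound is known to be attainable for graphs \cite{johann,CCFS}. Schemes with few rounds are studied, up to constant factors, in \cite{AC08,AB}.

We borrow two further ideas from unrestricted group testing. The first is the spatially coupled scheme of Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL2}. It decodes a small seed, passes through groups of items in turn with a weighted score, and then cleans up. Our decoder follows this outline, with weights of the same form. Their design cannot be used directly, since it confines each test to a chosen window of items and places the items independently. We replace the windows by the schedule of Lemma~\ref{lem:schedule}, and we give an error analysis that needs independence only between blocks.

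The second idea is to bound the probability of masking by a correlation inequality, and then to find many independent chances of masking \cite{MT,aldridge,CGHL2,BPS}. Since edge-detecting tests are group tests, the converse in Theorem~\ref{thm:sharp}(a) is essentially that of \cite{CGHL2}, and we do not claim it as new. The converse for matchings needs an extra argument, because the edges of a matching are dependent. We give one proof that covers both.

\section{Design and decoding algorithm: further details}\label{sec:design}

The design has a parameter $L$, the intended number of tests per item, which satisfies
\begin{equation}\label{eq:L}
(1+\epsilon)\ln(N/K)\le L=O(\ln n).
\end{equation}
We put $\gamma=\epsilon/4$, so that $(1-\gamma)(1+\epsilon)\ge1+\epsilon/2$. We also use the threshold
\[ h=\Big\lceil \ln n\big/\sqrt{\ln(1/\xi)}\,\Big\rceil . \]
Because $1/\ln n\le\xi=o(1)$, we have
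\begin{equation}\label{eq:h}
h=o(\ln n),\qquad \ee^{-h}=o(\xi),\qquad \xi^h=n^{-\omega(1)}.
\end{equation}

\begin{definition}
Fix a block, an item $e$ for which $Q(e)$ is defined, and a set $G$ of items. We say that $e$ is \emph{hit} by $G$ if $Q(e)$ contains a member of $G\setminus\{e\}$, and that $e$ is \emph{clear} of $G$ otherwise. If $Q(e)$ is undefined, then $e$ is neither hit nor clear.
\end{definition}

In particular, a non-edge is clear of $H$ exactly when $Q(e)$ is defined and negative.

\subsection{Weights and schedule}

We will split the vertices into $s$ classes, and most blocks will use $w$ of the classes. For $w>r$, put $M=\binom wr$, and for $i\in[M]$ define
\[ \lambda=\Big(\frac{w^r}{r!\,M}-1\Big)\ln2,\qquad u=\tfrac12\ee^{-\lambda},\qquad a_i=2^{-(i-1)/M}\ee^{-\lambda},\qquad \beta_i=-\ln\Big(1-\frac u{a_i}\Big)>0. \]

\begin{lemma}\label{lem:w}
For all sufficiently large $w$,
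\[ \frac1M\sum_{i=1}^Ma_i\beta_i>1-\gamma\qquad\text{and}\qquad1-u<2^{-(1-\gamma)}. \]
\end{lemma}

Fix such a $w$, and list the $r$-subsets of $[w]$ as $P_1,\dots,P_M$. A block on $w$ classes involves $M$ different $r$-sets of classes, which will be decoded one after another. The next lemma arranges for almost every $r$-set to take each place in this queue about equally often.

\begin{lemma}\label{lem:schedule}
Let $\delta\in(0,1)$. For every sufficiently large $s$, there are a linear order $\prec$ on $\binom{[s]}r$, a family $\Phi$ of injections $[w]\to[s]$, a set $\cB\subseteq\binom{[s]}r$ and an integer $D\ge1$ such that:
\begin{enumerate}
\item[(i)] $\phi(P_1)\prec\dots\prec\phi(P_M)$ for every $\phi\in\Phi$;
\item[(ii)] for each $\tau\in\cB$ and $i\in[M]$, at least $D$ maps $\phi\in\Phi$ have $\phi(P_i)=\tau$;
\item[(iii)] $|\Phi|\le(1+\delta)D\binom sr$ and $|\cB|\ge(1-\delta)\binom sr$.
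\end{enumerate}
\end{lemma}

These two lemmas are proved in Appendices~\ref{app:w} and~\ref{app:schedule}. We apply Lemma~\ref{lem:schedule} with $\delta=\epsilon(1-\theta)/(20\ee^r)$, and with $s$ so large that $\binom s{r-1}\le\delta\binom sr$. None of these objects depends on $n$, and implied constants may depend on them. We round $L$ up to a multiple of $DM$, which changes it by $O(1)$.

\subsection{Test design}

Give each vertex an independent uniform class in $[s]$. For $\sigma\subseteq[s]$, let $V_\sigma$ be the set of vertices whose class is in $\sigma$. The \emph{type} of an item is the set of classes of its vertices. We extend $\prec$ so that types with fewer than $r$ elements come first. Items whose type is in $\cB$ are \emph{bulk items}, and the others are \emph{seed items}.

Let $\cS$ consist of the $r$-subsets of $[s]$ outside $\cB$, together with one $r$-set containing each $(r-1)$-subset of $[s]$. Then $|\cS|\le2\delta\binom sr$, and every seed item lies inside $V_\tau$ for some $\tau\in\cS$.

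Let $q$ and $q_0$ be the least primes such that
\[ q^r\ge\frac{r!\,MK}{s^r\ln2},\qquad q_0^r\ge5\Big(\frac rs\Big)^rK. \]
By the prime number theorem, both are equalities up to a factor $1+o(1)$. The design consists of the following blocks, which are independent given the classes.
\begin{enumerate}
\item \emph{Main blocks:} for each $\phi\in\Phi$, take $L/(DM)$ blocks with parameters $(V_{\phi([w])},q)$.
\item \emph{Seed blocks:} for each $\tau\in\cS$, take $\lceil\ln N\rceil$ blocks with parameters $(V_\tau,q_0)$.
\item \emph{Cleaning blocks:} for each $\tau\in\cB$, take two batches $\cA^1_\tau$ and $\cA^2_\tau$, each of $4h$ blocks with parameters $(V_\tau,q_0)$.
\end{enumerate}

The main blocks use at most $(1+\delta+o(1))KL/\ln2$ tests, by (iii). Since $r^r/r!\le\ee^r$, the seed blocks use at most $(10\delta\ee^r+o(1))K\ln N\le(\epsilon/2+o(1))KL$ tests. The cleaning blocks use $O(hK)=o(KL)$ tests. For large $n$, the total is therefore
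\begin{equation}\label{eq:T}
T\le(1+\epsilon)\frac{KL}{\ln2}.
\end{equation}

For each $\tau\in\cB$ and $i\in[M]$, fix $D$ maps as in (ii), and say that their main blocks have \emph{position $i$} for $\tau$. Let $\cM_\tau$ be the set of all the blocks chosen for $\tau$. It has $L$ members, with $L/M$ in each position.

\subsection{Decoding algorithm}

We use two operations, each depending on a type $\tau\in\cB$ and a set $G$ of items. The first makes a rough list of edges. The \emph{score} of an item $e$ of type $\tau$ is
\[ S_G(e)=\sum_{i=1}^M\beta_i\cdot\#\{\text{blocks of $\cM_\tau$ with position $i$ in which $e$ is clear of $G$}\}. \]
Let $\List_\tau(G)$ be the set of items $e$ of type $\tau$ such that $S_G(e)\ge(1-\gamma)L$ and no block of $\cM_\tau$ has $Q(e)$ negative. Enlarging $G$ can only shrink this list.

The second operation is a cautious version of the DD rule. For a set $\cA$ of blocks, let $\Conf_\tau(G,\cA)$ be the set of items $e$ of type $\tau$ such that, in at least $h$ blocks of $\cA$, the item $e$ is clear of $G$ and $Q(e)$ is positive.

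\begin{definition}\label{def:decoder}
The decoder has three steps.
\begin{enumerate}
\item Let $H_0$ be the set of seed items that lie in no negative test. Set $\widetilde H=H_0$.
\item Take the types $\tau\in\cB$ in increasing order. Let $G$ consist of the members of $\widetilde H$ whose type precedes $\tau$. Compute
\[ \cL^0=\List_\tau(G),\qquad\cL^1=\Conf_\tau(G\cup\cL^0,\cA^1_\tau),\qquad\cL^2=\Conf_\tau(G\cup\cL^1,\cA^2_\tau), \]
and add $\cL^2$ to $\widetilde H$.
\item Output $\wh H=H_0\cup\bigcup_{\tau\in\cB}\Conf_\tau(\widetilde H,\cM_\tau)$.
\end{enumerate}
\end{definition}

Step 2 finds almost all the edges, and Step 3 finds the rest. Both use the same main blocks, which is why $T^*$ is a maximum of two terms and not a sum. The final errors are controlled by the following notion.

\begin{definition}
A bulk item of type $\tau$ is \emph{weak} if it is clear of $H$ in fewer than $h$ blocks of $\cM_\tau$.
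\end{definition}

\subsection{Note on practical feasibility}

The schedule has constant size and can be found by exhaustive search. Each of the boundedly many operations in Definition~\ref{def:decoder} can be done by examining all pairs of an item and a test, so the running time is polynomial in $n$. However, our value of $s$ is very large when $\epsilon$ is small. The results are asymptotic, and we make no claim about performance at practical problem sizes.

\section{Proofs of main results}\label{sec:proofs}

Besides the inequalities of Markov, Chebyshev and Hoeffding, we use two facts about a random set $R$ whose elements are included independently \cite{AS}. Harris's inequality says that the probability of an intersection of increasing events, or of decreasing events, is at least the product of their probabilities. Janson's inequality says that $R$ contains no member of a given family of sets with probability at most $\ee^{-\mu+\Lambda/2}$. Here $\mu$ is the expected number of members contained in $R$, and $\Lambda$ is the sum of $\pr(f\cup f'\subseteq R)$ over ordered pairs of distinct intersecting members.

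Outside Subsection~\ref{sec:converse}, the analysis concerns a fixed $H\in\cH(K,\xi)$, and all estimates are uniform in $H$.

\subsection{Behaviour of a single block}

Consider a $(U,q)$-block, for any prime $q$, and an item $e\subseteq U$. The test $Q(e)$ is undefined with probability at most $\sum_{j<r}q^{j-r}\le r/q$. Given functions $(g_v)_{v\in e}$ for which it is defined, the other vertices of $U$ belong to $Q(e)$ independently with probability $1/q$. So, for any fixed set $G$ of items,
\begin{equation}\label{eq:hit}
\pr(e\text{ is hit by }G)\le\sum_{f\in G\setminus\{e\}}q^{-|f\setminus e|}.
\end{equation}
Grouping the edges that meet $e$ by their intersection with $e$, we also have
\begin{equation}\label{eq:near}
\sum_{f\in H\setminus\{e\},\ f\cap e\ne\emptyset}q^{-|f\setminus e|}\le2^r\xi\max_{1\le j<r}\big(K^{1/r}/q\big)^{r-j}.
\end{equation}

\begin{lemma}\label{lem:block}
Suppose that $q^r=\Theta(K)$. Let $G\subseteq H$ be fixed, and let $k$ of its edges lie inside $U$. Then every item $e\subseteq U$ satisfies
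\[ \pr(e\text{ is hit by }G)\le k/q^r+O(\xi),\qquad\pr(e\text{ is clear of }G)=\ee^{-k/q^r}+O(\xi). \]
\end{lemma}

\begin{IEEEproof}
The right side of \eqref{eq:near} is $O(\xi)$, so the first claim follows from \eqref{eq:hit}.

For the second, with probability $1-O(\xi)$ the test $Q(e)$ is defined and contains no other edge that meets $e$. It remains to consider the $k'=k-O(\xi K)$ edges of $G$ inside $U\setminus e$. Put $\mu=k'/q^r=O(1)$. Given that $Q(e)$ is defined, the probability that it contains none of them is at least $(1-q^{-r})^{k'}$ by Harris's inequality, and at most $\ee^{-\mu+\Lambda/2}$ by Janson's. Applying \eqref{eq:near} to each of these edges gives $\Lambda=O(\mu\xi)$. Both bounds are thus $\ee^{-k/q^r}+O(\xi)$.
\end{IEEEproof}

It follows that a small set of edges rarely hits any item often.

\begin{lemma}\label{lem:rare}
Fix the classes. Let $\cA$ be a set of blocks of the design, and let $F\subseteq H$ be a random set that is independent of these blocks. Suppose that $|F|\le\xi K$ with high probability. Then, with high probability, no item is hit by $F$ in $h$ or more blocks of $\cA$.
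\end{lemma}

\begin{IEEEproof}
Condition on $F$, with $|F|\le\xi K$. By Lemma~\ref{lem:block}, a given item is hit in each block independently with probability $O(\xi)$. The design has $O(\ln n)$ blocks, so the probability of at least $h$ hits is at most $2^{O(\ln n)}(O(\xi))^h$. This is $n^{-\omega(1)}$ by \eqref{eq:h}, and we can take a union bound over the $N$ items.
\end{IEEEproof}

\subsection{Proof of the converse for all designs}\label{sec:converse}

\begin{IEEEproof}[Proof of the converse parts of Theorem~\ref{thm:sharp}]
In case (b), put $K=n/2$. In view of \eqref{eq:countER}, and since $\epsilon$ is arbitrary, it is enough to prove failure in both cases when
\[ T\le(1-\epsilon)K\ln K/(\ln2)^2. \]
Our estimates are uniform over designs, so we may take the scheme to be deterministic.

\subsubsection{A random host}
Let $m$ be the least even integer that is at least $(\ln n)^2$. We first generate a set of \emph{host items}, partitioned into \emph{cells}, and then choose $H$ among the host items.

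In case (a), each item is a host item independently with probability $mp$, and the cells are singletons. Each host item is then an edge independently with probability $1/m$. This produces the Erd\H{o}s--R\'enyi model.

In case (b), choose $\lfloor n/m\rfloor$ disjoint groups of $m$ vertices uniformly at random. A cell consists of all the pairs inside one group. In each group choose a uniform perfect matching, and keep each of its pairs independently with probability $1-1/m$. The pairs that are kept form the matching $H$.

In both cases there are $(1+o(1))mK$ host items with high probability, and each cell has at most $m^2$ of them. Given the host, different cells are independent, and each host item is an edge with probability $1/m$. We reveal the host to the decoder.

\subsubsection{Removing large tests}
A test with more than $m^4$ host items involves at least $m^2$ cells. It is therefore negative with probability at most $(1-1/m)^{m^2}\le\ee^{-m}$.

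In case (b), consider also a test with $k>m\sqrt n$ vertices. At least $k/2$ of them lie in the union of the groups. Given only this union, the matching before deletions is a uniform perfect matching of it. Repeat the following $\lfloor k/8\rfloor$ times: take an unexposed vertex of the test in this union, and expose its partner and whether the pair is kept. Each step finds an edge inside the test with conditional probability at least $k/(10n)$. So the test is negative with probability $\ee^{-\Omega(m^2)}$.

With high probability, all tests of these two kinds are positive. We delete them and let the decoder assume that they were positive, which changes its success probability by $o(1)$.

\subsubsection{Finding good items}
Call a host item \emph{light} if it lies in at most $m^5$ of the remaining tests. At most $Tm^4/m^5=o(mK)$ host items are not light. Let $x_t$ be the number of light items in test $t$, and put $y_t=(1-1/m)^{x_t-1}$. For a light item $e$, let $\Gamma(e)$ consist of $e$ and the light items that share a test with it, and put
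\[ \psi(e)=-\sum_{t\supseteq e,\ x_t\ge2}\ln(1-y_t). \]
Call a light item $e$ \emph{good} if
\begin{enumerate}
\item[(G1)] every test $t$ containing $e$ has $x_t\ge2$;
\item[(G2)] the members of $\Gamma(e)$ lie in distinct cells;
\item[(G3)] $\psi(e)\le(1-\epsilon/2)\ln K$.
\end{enumerate}
Condition (G1) fails for at most $T=o(mK)$ light items.

Condition (G2) is automatic in case (a). In case (b), for any pair $e$, let $U(e)$ be the union of $e$ and the original tests that contain $e$ and have at most $m\sqrt n$ vertices. This set does not depend on the host. The average pair lies in $O(m^2\ln n)=o(m^3)$ such tests, so $|U(e)|\le m^4\sqrt n$ for all but a fraction $o(1)$ of the pairs. Take such a pair, and condition on its being a host item. If (G2) fails, then some group has three vertices in $U(e)$. Treating the group of $e$ and the other groups separately, this has probability
\[ O\big(|U(e)|\,m/n+|U(e)|^3m^2/n^2\big)=o(1). \]
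All pairs are equally likely to be host items. By Markov's inequality, (G2) fails for $o(mK)$ light items with high probability.

For (G3), let $x_t\ge2$. Then $x_t-1\le m\ln(1/y_t)$ and $1-y_t\ge1/m$. Also $\ln y\,\ln(1-y)\le(\ln2)^2$ for $y\in(0,1)$, which is the optimisation that fixes the test density in \cite{JAS}. Therefore
\[ \sum_{e\text{ light}}\psi(e)=-\sum_{t:\,x_t\ge2}x_t\ln(1-y_t)\le T\big(m(\ln2)^2+\ln m\big)\le(1-\epsilon+o(1))mK\ln K. \]
So (G3) fails for at most $(1-\epsilon/2+o(1))mK$ light items. Altogether, there are at least $\epsilon mK/3$ good items with high probability. Fix a host for which this holds.

\subsubsection{Independent chances of masking}
We have $|\Gamma(e)|\le m^9$, and the relation $f\in\Gamma(e)$ is symmetric. Hence each cell meets at most $m^{11}$ of the sets $\Gamma(e)$. Choosing greedily, we find a set $\cI$ of at least $\epsilon K/(3m^{19})$ good items such that no cell meets two of the sets $\Gamma(e)$ with $e\in\cI$.

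We generate the status of each $e\in\cI$ in two stages. In case (a), it is \emph{open} with probability $2/m$, and is otherwise a non-edge. In case (b), if it belongs to the perfect matching of its group, then it is open with probability $2/m$, and is otherwise kept. An open item becomes an edge if an independent fair coin lands heads. This leaves the law of $H$ unchanged, and $e$ is open with probability at least $m^{-2}$.

Let $A_e$ be the event that $e$ is open and that every test containing $e$ contains an edge from $\Gamma(e)\setminus\{e\}$. By (G2), the members of $\Gamma(e)$ are generated independently. Harris's inequality, (G1) and (G3) give
\[ \pr(A_e)\ge m^{-2}\ee^{-\psi(e)}\ge m^{-2}K^{-1+\epsilon/2}. \]
The events $A_e$ involve disjoint sets of cells, so they are independent. They do not depend on the coins.

Let $X$ be the number of these events that occur, and condition on everything except the $X$ corresponding coins. All the test outcomes are then determined, while $2^X$ values of $H$ remain equally likely. So the success probability is at most
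\[ \ep\,2^{-X}=\prod_{e\in\cI}\Big(1-\frac{\pr(A_e)}2\Big)\le\exp\Big(-\frac{\epsilon K^{\epsilon/2}}{6m^{21}}\Big), \]
which tends to $0$.
\end{IEEEproof}

\subsection{Distribution of the scores}

We return to our design and a fixed $H\in\cH(K,\xi)$. Put $\rho=|H|/K\le1$. Write $H_\tau$ for the set of edges of type $\tau$, and $H_{\prec\tau}$ for the set of edges whose type precedes $\tau$.

Disjoint edges have independent types, so $|H_\tau|$ has variance at most $r\xi K^{2-1/r}=o(\xi^2K^2)$. By Chebyshev's inequality, with high probability every $|H_\tau|$ is within $\xi K$ of its mean. From now on we fix classes with this property, so that only the blocks are random. Then $|H_\tau|=\rho\,r!\,K/s^r+o(K)$ when $|\tau|=r$, and each $V_\sigma$ contains $\rho(|\sigma|/s)^rK+o(K)$ edges.

Lemma~\ref{lem:block} now gives the probabilities that we need. In a $(V_\tau,q_0)$-block, every item $e\subseteq V_\tau$ has
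\begin{equation}\label{eq:small}
\pr(e\text{ is clear of }H)\ge\ee^{-1/5}-o(1)\ge3/4.
\end{equation}
Next take a block of $\cM_\tau$ with position $i$. Its vertex set contains $(\rho(\lambda+\ln2)+o(1))q^r$ edges. By Lemma~\ref{lem:schedule}(i), the ones outside $H_{\prec\tau}$ are those of types $\phi(P_i),\dots,\phi(P_M)$. Each of these types has $(\rho\ln2/M+o(1))q^r$ edges. Hence an item $e$ of type $\tau$ has
\begin{equation}\label{eq:mainprob}
\pr(e\text{ is clear of }H)=u^\rho+o(1),\qquad\pr(e\text{ is clear of }G)=a_i^\rho+o(1),
\end{equation}
for any fixed $G\subseteq H_{\prec\tau}$ with $|H_{\prec\tau}\setminus G|\le\xi K$.

\begin{lemma}\label{lem:score}
There is a constant $\eta>0$ such that the following holds for large $n$. Let $\tau\in\cB$, and fix $G\subseteq H_{\prec\tau}$ with $|H_{\prec\tau}\setminus G|\le\xi K$. Then every item $e$ of type $\tau$ satisfies
\[ \pr\big(e\notin\List_\tau(G)\big)\le n^{-\eta}\ \text{ if }e\in H,\qquad\pr\big(e\in\List_\tau(G)\big)\le n^{-\eta}\frac KN\ \text{ if }e\notin H. \]
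\end{lemma}

\begin{IEEEproof}
An edge lies in no negative test. Its score is a sum of $L$ independent bounded terms. Since $a_i^\rho\ge a_i$, the mean is at least $L\big(M^{-1}\sum_ia_i\beta_i-o(1)\big)$. By Lemma~\ref{lem:w} and Hoeffding's inequality, the score is below $(1-\gamma)L$ with probability $\ee^{-\Omega(L)}=n^{-\Omega(1)}$.

Now let $e$ be a non-edge. For a block $b\in\cM_\tau$ with position $i$, put
\[ Y_b=\begin{cases}0&\text{if $e$ is clear of $H$,}\\ \ee^{\beta_i}&\text{if $e$ is clear of $G$ but not of $H$,}\\ 1&\text{otherwise.}\end{cases} \]
By \eqref{eq:mainprob} and the inequality $(u/a_i)^\rho\ge u/a_i$,
\[ \ep Y_b=a_i^\rho\,\frac{1-(u/a_i)^\rho}{1-u/a_i}+1-a_i^\rho+o(1)\le1+o(1). \]
If $e\in\List_\tau(G)$, then $\prod_bY_b=\ee^{S_G(e)}\ge\ee^{(1-\gamma)L}$. The $Y_b$ are independent, so by Markov's inequality and \eqref{eq:L} this has probability at most $\ee^{-(1-\gamma)L+o(L)}\le(K/N)^{1+\epsilon/2}n^{o(1)}$.
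\end{IEEEproof}

\subsection{Errors of the decoder}

The main difficulty is that mistakes on early types depend on the blocks used for later types. We overcome it by enclosing the mistakes in sets that do not depend on the blocks about to be read.

\begin{lemma}\label{lem:decoder}
With high probability, $\wh H\subseteq H$ and every edge of $H\setminus\wh H$ is weak. For large $n$, each bulk item is weak with probability at most $2^{-(1-\gamma)L}$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:mainprob}, and since $u^\rho\ge u$ and $h=o(L)$, a bulk item is weak with probability at most
\[ \binom Lh(1-u+o(1))^{L-h}=(1-u)^L\ee^{o(L)}. \]
Lemma~\ref{lem:w} gives the second claim. We prove the first in four steps.

\subsubsection{The seed}
By \eqref{eq:small}, a seed non-edge avoids all negative tests with probability at most $4^{-\ln N}=o(1/N)$. So with high probability $H_0$ is exactly the set of seed edges.

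\subsubsection{Three small sets}
The following sets are defined without running the decoder. Let $F$ be the set of bulk edges that are clear of $H$ in fewer than $h$ blocks of $\cA^2_\tau$, where $\tau$ is the type of the edge. For $\tau\in\cB$, put
\[ \cL_\tau^-=\List_\tau(H_{\prec\tau}),\qquad\cL_\tau^+=\List_\tau(H_{\prec\tau}\setminus F),\qquad F^0_\tau=H_\tau\setminus\cL_\tau^-. \]
Let $F^1_\tau$ be the set of edges of type $\tau$ that are clear of $H\cup\cL_\tau^+$ in fewer than $h$ blocks of $\cA^1_\tau$. We claim that, with high probability, each of $F$, $F^0_\tau$ and $F^1_\tau$ has at most $\xi K$ members.

By \eqref{eq:small} and Hoeffding's inequality, an edge is clear of $H$ in fewer than $h$ of the $4h$ blocks of one of its batches with probability at most $\ee^{-2h}$. So $\ep|F|=o(\xi K)$ by \eqref{eq:h}. Lemma~\ref{lem:score} gives $\ep|F^0_\tau|\le n^{-\eta}K=o(\xi K)$. Markov's inequality proves the claim for these two sets.

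For $F^1_\tau$, condition on the batches $\cA^2_\sigma$ with $\sigma\prec\tau$. They determine $F\cap H_{\prec\tau}$, which we may assume has at most $\xi K$ members. The list $\cL^+_\tau$ then depends only on the main blocks, and Lemma~\ref{lem:score} applies to it. An edge $e\in F^1_\tau$ is either clear of $H$ in fewer than $h$ blocks of $\cA^1_\tau$, or is hit by $\cL^+_\tau\setminus H$ in one of them. At most $2^rn^j$ items $f$ have $|f\setminus e|=j$. So \eqref{eq:hit} bounds the conditional probability that $e\in F^1_\tau$ by
\[ \ee^{-2h}+4h\,n^{-\eta}\frac KN\sum_{j=1}^r2^r\Big(\frac n{q_0}\Big)^j=\ee^{-2h}+O(hn^{-\eta})=o(\xi). \]
Here we used $q_0\le n$ and $(n/q_0)^r=O(N/K)$. Markov's inequality completes the proof of the claim.

\subsubsection{Independence}
The set $F^0_\tau$ depends only on the main blocks. The set $F^1_\tau$ depends only on the main blocks, $\cA^1_\tau$, and the batches $\cA^2_\sigma$ with $\sigma\prec\tau$. The set $F$ depends only on cleaning blocks. There are boundedly many types, so by Lemma~\ref{lem:rare} the following hold with high probability for all $\tau\in\cB$:
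\begin{enumerate}
\item[(E1)] no item is hit by $F^0_\tau$ in $h$ or more blocks of $\cA^1_\tau$;
\item[(E2)] no item is hit by $F^1_\tau$ in $h$ or more blocks of $\cA^2_\tau$;
\item[(E3)] no item is hit by $F$ in $h$ or more blocks of $\cM_\tau$.
\end{enumerate}

\subsubsection{Induction over the types}
Assume that (E1)--(E3) hold and that $H_0$ is correct. We show by induction that the set $\cL^2$ computed for type $\tau$ satisfies $H_\tau\setminus F\subseteq\cL^2\subseteq H_\tau$.

By the induction hypothesis, $H_{\prec\tau}\setminus F\subseteq G\subseteq H_{\prec\tau}$. Hence $\cL^-_\tau\subseteq\cL^0\subseteq\cL^+_\tau$. Moreover, an edge inside $V_\tau$ either has type $\tau$, or has a type of size less than $r$. In the latter case it is a seed edge and belongs to $G$.

Suppose that a non-edge lies in $\cL^1$. Then, in at least $h$ blocks of $\cA^1_\tau$, its test contains an edge outside $G\cup\cL^0$. Such an edge lies in $H_\tau\setminus\cL^0\subseteq F^0_\tau$, contradicting (E1). So $\cL^1\subseteq H_\tau$. Also $H_\tau\setminus\cL^1\subseteq F^1_\tau$, because $G\cup\cL^0\subseteq H\cup\cL^+_\tau$.

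The same argument with (E2) now gives $\cL^2\subseteq H_\tau$. Since $G\cup\cL^1\subseteq H$, every edge of $H_\tau\setminus F$ lies in $\cL^2$. This completes the induction.

After Step 2 we thus have $H\setminus F\subseteq\widetilde H\subseteq H$. By (E3), Step 3 accepts no non-edge. It accepts every bulk edge that is not weak, since an edge that is clear of $H$ is also clear of $\widetilde H$.
\end{IEEEproof}

\subsection{Proof of the achievable rate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $L=(1+\epsilon)\max\{\ln(N/K),\log_2K\}$. By Lemma~\ref{lem:decoder}, the expected number of weak edges is at most $K2^{-(1-\gamma)L}\le K^{-\epsilon/2}$, and so $\wh H=H$ with high probability. By \eqref{eq:T}, the number of tests is at most $((1+\epsilon)^2+o(1))T^*$. Replacing $\epsilon$ by $\epsilon/4$ gives the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the achievability parts of Theorem~\ref{thm:sharp}]
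For large $n$, every matching belongs to $\cH(n/2,1/\ln n)$. With $K=n/2$ we have $T^*=(1+o(1))T^{\mathrm{match}}$, which proves (b).

For (a), we have $|H|\le K+K^{2/3}$ with high probability. The number of edges containing a given set of $j$ vertices is binomial with mean $\mu=O(K/n^j)$. Put $t=K^{1-j/r}/\ln n$. For $1\le j<r$ we have $\mu=o(t)$ and $t=n^{\Omega(1)}$, so this number exceeds $t$ with probability at most $(\ee\mu/t)^t=n^{-\omega(1)}$. Hence $H\in\cH(K+K^{2/3},1/\ln n)$ with high probability. We apply Theorem~\ref{thm:main} to this class, whose value of $T^*$ differs by a factor $1+o(1)$.
\end{IEEEproof}

\subsection{Proof of the result for regular graphs}

At the counting bound we can no longer rule out weak edges. The next lemma, proved in Appendix~\ref{app:three}, shows that they cannot be confused with one another.

\begin{lemma}\label{lem:three}
Let $r=2$, let $H$ be $d$-regular, and let $K=dn/2$. Let $e,g,f$ be distinct bulk items that form a path, in this order, or a triangle. For large $n$, all three are weak with probability at most $2^{-3(1-\gamma)L}$.
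\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:regular}]
Take $K=dn/2$, $\xi=1/\ln n$ and $L=(1+\epsilon)\ln n$. This satisfies \eqref{eq:L}, and \eqref{eq:T} gives at most $((1+\epsilon)^2+o(1))\frac d2n\log_2n$ tests. Run the decoder, and call a vertex \emph{deficient} if its degree in $\wh H$ is less than $d$. Then add to $\wh H$ all pairs of deficient vertices that lie in no negative test.

With high probability, the conclusion of Lemma~\ref{lem:decoder} holds, and every seed non-edge lies in a negative test. Every missing edge is then added. Suppose that a non-edge $g$ is also added. It is a bulk item that is never clear of $H$, so it is weak. Its two vertices lie on missing edges $e$ and $f$, which are weak, and which are distinct because $g\notin H$.

There are $O(n^2)$ triples $(e,g,f)$ in which $e$ and $f$ are edges through the two vertices of a non-edge $g$. By Lemma~\ref{lem:three}, the probability that one of them consists of three weak items is $O(n^{2-3\ln2})$. This tends to $0$, since $3\ln2>2.07$. Rescaling $\epsilon$ finishes the proof.
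\end{IEEEproof}

\subsection{Proof of the two-round result}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
In the first round, use our design with $L=(1+\epsilon)\ln(N/K)$. The expected number of weak edges is at most $K(K/N)^{\ln2}=o(\xi K)$. So with high probability $\wh H\subseteq H$ and $|H\setminus\wh H|\le\xi K$. Fix such an outcome.

Let $q_1$ be the least prime with $q_1^r\ge\sqrt\xi\,K$, and generate $\lceil\ln N\rceil$ new $(V,q_1)$-blocks. From each of their tests, remove the vertices of all the edges of $\wh H$ that it contains. Perform these pruned tests as the second round, and output the items that lie in no negative test. The second round has $O(\sqrt\xi\,K\ln N)=o(K\ln N)$ tests, and the output contains $H$.

Let $e$ be a non-edge, and consider one new block before pruning. By \eqref{eq:hit} and \eqref{eq:near}, with probability at least $1-r/q_1-2^r\sqrt\xi-\sqrt\xi$ the test $Q(e)$ is defined, contains no edge that meets $e$, and contains no edge of $H\setminus\wh H$. The pruned test then contains $e$ and is negative. This probability exceeds $3/4$ for large $n$, so some non-edge is output with probability at most $N4^{-\ln N}=o(1)$. The theorem follows from \eqref{eq:T} after rescaling $\epsilon$.
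\end{IEEEproof}

\section{Conclusions and open questions}

Designs with a near-constant number of tests per edge give the exact first-order cost of several hidden graph problems:
\begin{itemize}
\item Erd\H{o}s--R\'enyi graphs and hypergraphs have the same nonadaptive threshold as unrestricted group testing, and it is attained in polynomial time.
\item A matching needs about $0.721\,n\log_2n$ tests in one round, and about $0.5\,n\log_2n$ tests in two.
\item For perfect matchings, Hamiltonian cycles and regular graphs of fixed degree, adaptivity gives no first-order advantage.
\end{itemize}

Three questions are left open.
\begin{enumerate}
\item What is the nonadaptive threshold for graphs of maximum degree $c\sqrt K$, as a function of the constant $c$? At this scale, the edges that meet an item are no longer negligible in Lemma~\ref{lem:block}.
\item Can $T^*$ be attained by edge-detecting tests with decoding time close to linear in $K$, perhaps using the methods of \cite{TS,Ta}?
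\item Is there a small, explicit schedule with the properties in Lemma~\ref{lem:schedule}? This would be a first step towards a practical scheme.
\end{enumerate}

\appendices

\section{Proof of Lemma~\ref{lem:w}}\label{app:w}

As $w\to\infty$, we have $M\to\infty$ and $\lambda\to0$. So $1-u\to1/2$, which gives the second inequality. For the first, put $f(x)=-2^{-x}\ln(1-2^{x-1})$, which is positive and continuous on $[0,1)$. Then
\[ \frac1M\sum_{i=1}^Ma_i\beta_i=\ee^{-\lambda}\int_0^1f\big(\lfloor Mx\rfloor/M\big)\,\mathrm dx. \]
By Fatou's lemma, the lower limit of this expression is at least $\int_0^1f$. Substituting $y=2^{x-1}$ gives
\[ \int_0^1f(x)\,\mathrm dx=\frac1{2\ln2}\int_{1/2}^1\frac{-\ln(1-y)}{y^2}\,\mathrm dy=\frac1{2\ln2}\Big[\frac{(1-y)\ln(1-y)}y+\ln y\Big]_{1/2}^1=1, \]
as required. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:schedule}}\label{app:schedule}

Put $\alpha=\delta/3$, and fix an integer $\ell>8M/(\alpha\delta)$. Give each $r$-subset of $[s]$ an independent uniform colour in $[\ell]$. Let $\prec$ order the subsets by colour, with ties broken arbitrarily. Let $\Phi$ be the set of injections $\phi$ for which the colours of $\phi(P_1),\dots,\phi(P_M)$ are consecutive increasing integers. Then (i) holds. Put
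\[ \mu=r!\,\frac{(s-r)!}{(s-w)!}\,\ell^{1-M},\qquad D=\lceil(1-\alpha)\mu\rceil, \]
and let $\cB$ be the set of all $\tau$ for which (ii) holds. We show that (iii) has positive probability.

An injection belongs to $\Phi$ with probability at most $\ell^{1-M}$, so $\ep|\Phi|\le\mu\binom sr$. By Markov's inequality, with probability at least $\alpha/(1+\alpha)>\alpha/2$ we have
\[ |\Phi|\le(1+\alpha)\mu\binom sr\le\frac{1+\alpha}{1-\alpha}D\binom sr\le(1+\delta)D\binom sr. \]

Now fix $\tau$ and $i$. Condition on the colour of $\tau$, and suppose that it lies between $M$ and $\ell-M+1$. The number $X$ of maps $\phi\in\Phi$ with $\phi(P_i)=\tau$ then has mean $\mu=\Theta(s^{w-r})$. If the images of two candidate maps meet only in $\tau$, then they share no other $r$-subset, so the events that they belong to $\Phi$ are independent. There are $O(s^{2(w-r)-1})$ other pairs of candidates, which bounds the variance of $X$. Chebyshev's inequality gives $\pr(X<D)=\pr(X<(1-\alpha)\mu)=O(1/s)$.

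Hence $\pr(\tau\notin\cB)\le2M/\ell+O(1/s)<\alpha\delta/2$ for large $s$. By Markov's inequality, more than $\delta\binom sr$ subsets lie outside $\cB$ with probability less than $\alpha/2$. So some colouring satisfies both parts of (iii). \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:three}}\label{app:three}

Say that a bulk item of type $\tau$ \emph{uses} the blocks of $\cM_\tau$. Consider a main block used by exactly $j\ge1$ of the items $e,g,f$, and let $Z$ be the union of those $j$ items, so that $|Z|\le4$.

With probability $1-O(1/q)$, the zero sets of the affine functions of the vertices in $Z$ are lines in $\FF_q^2$, with no two parallel and no three concurrent. Condition on such functions. The tests of the $j$ items are then indexed by distinct points, and each test meets $Z$ only in its own item.

If $j=3$, these points are not collinear. Indeed, the points of $e$ and $g$ lie on the line of their common vertex. That vertex is not in $f$, so its line misses the point of $f$. In every case, then, the $j$ points are affinely independent.

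A uniformly random affine function takes independent values at affinely independent points. So the parts of the $j$ tests outside $Z$ are independent random sets. Since degrees are bounded, with probability $1-O(1/q)$ none of these parts contains a neighbour of a vertex in $Z$. In that case, each item is clear of $H$ exactly when its part contains no edge. Here $\rho=1$, so by \eqref{eq:mainprob} the joint law of the $j$ indicators of being clear is within $o(1)$ of that of $j$ independent Bernoulli$(u)$ variables.

Let $X$ count the pairs consisting of one of the three items and a block that it uses in which it is clear of $H$. By Lemma~\ref{lem:w}, we can fix $z\in(0,1)$ with $1-u+uz<2^{-(1-\gamma)}$. The blocks are independent and each item uses $L$ of them, so $\ep z^X\le(1-u+uz+o(1))^{3L}$. If all three items are weak, then $X<3h$. Since $h=o(L)$, Markov's inequality gives
\[ \pr(X<3h)\le z^{-3h}(1-u+uz+o(1))^{3L}\le2^{-3(1-\gamma)L} \]
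for large $n$. \hfill\IEEEQED

\end{document}
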